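# Centres of Yangians in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the centre of the Yangian of the queer Lie superalgebra $\mathfrak q_n$ in every odd characteristic, and of the Yangian of any simple Lie algebra outside a few characteristics.

## Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic $p>2$. A Yangian over $\Bbbk$ deforms the enveloping algebra of a current Lie superalgebra, and that enveloping algebra has a large $p$-centre. It is a basic problem to decide whether the $p$-centre survives the deformation, and to find the whole centre of the Yangian. Brundan and Topley [BT] solved this problem in type $A$, and Chang and Hu [CH1] solved it for $\mathfrak{gl}_{m|n}$. For the other classical Lie algebras see [CH2, CHH]. For the Yangian of the queer Lie superalgebra $\mathfrak q_n$, the case $n=1$ was treated recently in [Y]. To our knowledge the problem has remained open for $\mathfrak q_n$ with $n>1$ and for the exceptional Lie algebras. Here we settle both cases.

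Our starting point is Nazarov's description [N3] of the centre of the complex Yangian of $\mathfrak{gl}_{m|n}$. There the Hopf structure provides a central series $Z(u)$, and the quantum Berezinian solves a difference equation with coefficient $Z(u)$. The invariants of the current superalgebra then show that no other central elements exist. In characteristic $p$ the series $Z(u)$ no longer suffices, and the difference equation cannot be solved recursively.

In Section 1 we recall the Yangian of $\mathfrak q_n$. We show that products of evaluation homomorphisms separate its elements, and we fuse its generating matrix. In Section 2 we solve the difference equation over $\mathbb Q$ and prove that the solution can be reduced modulo $p$.

In Section 3 we fuse $p$ copies of the generating matrix and pass to a subquotient. This gives an $n\times n$ matrix with central entries. For all $n$ and all odd $p$, we prove that this matrix and the Berezinian generate the centre, and we list free generators.

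In Section 4 we treat the Yangian of any simple Lie algebra. There we assume that $p>3$, that $p>5$ in type $G_2$, and that $p\nmid l+1$ in type $A_l$. The remaining characteristics are not considered. In both settings the centre is a Hopf subalgebra, and the Yangian is a free module over it.

Several ingredients have earlier sources. The products used in Section 4 appear for type $A$ in [BT]. The matrix of Section 3 is analogous to Tarasov's averages at roots of unity [T]. Lonergan [L] used Tate cohomology to construct central elements of quantized Coulomb branches, which include truncated shifted Yangians of simply laced types. Fusion for $\mathfrak q_n$ goes back to [N1], and products of its evaluation homomorphisms occur in [PS]. A quantum Berezinian for $\mathfrak q_1$ was introduced in [N4].

## 1. Definition of the queer Yangian

The ground ring will be $\mathbb Q$, $\Bbbk$ or the local ring $\mathfrak o=\mathbb Z_{(p)}$. When necessary it is shown by a subscript. Tensor products obey the sign rule. A subscript $a$ on a matrix refers to the $a$-th matrix tensor factor. A superscript $[b]$ means that its entries lie in the $b$-th algebra tensor factor.

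Let $V$ have the basis $e_i$ with $i=\pm1,\dots,\pm n$, where $e_i$ is even for $i>0$ and odd for $i<0$. Write $\bar\imath$ for the parity of $e_i$ and $E_{ij}$ for the matrix units. Define an odd operator $J$ by $Je_i=-e_{-i}$ and $Je_{-i}=e_i$ for $i>0$. Let $P$ be the graded flip of $V\otimes V$. Put
$$P'=PJ_1J_2=-J_1J_2P,\qquad K=P+P',\qquad R(u,v)=1-\frac{P}{u-v}+\frac{P'}{u+v}.$$
Conjugation by $J_1$ exchanges $P$ and $P'$, so $J_1$ commutes with $K$.

The Yangian $\mathrm Y=\mathrm Y(\mathfrak q_n)$ has generators $T_{ij}^{(r)}$ of parity $\bar\imath+\bar\jmath$, where $r\ge1$. We collect them into
$$T(u)=\sum_{i,j}E_{ij}\otimes T_{ij}(u),\qquad T_{ij}(u)=\delta_{ij}+\sum_{r\ge1}T^{(r)}_{ij}u^{-r}.$$
The defining relations are
$$R(u,v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R(u,v),\qquad JT(u)=T(-u)J. \tag{1.1}$$
The second relation says that $T^{(r)}_{-i,-j}=(-1)^rT^{(r)}_{ij}$. Let $F$ be the coefficient of $T(u)$ at $u^{-1}$. Expanding the first relation in $v^{-1}$ gives
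$$[K-F_2,\,T_1(u)]=0. \tag{1.2}$$
The enveloping algebra $\mathrm U$ of $\mathfrak q_n$ is generated by the entries of a matrix, also denoted by $F$, subject to $JF=-FJ$ and $[K-F_2,F_1]=0$.

We use the following facts from [N2, Section 2]. They are identities with integer coefficients, so they hold over each of our rings.

- The function $R(u,v)$ satisfies the Yang–Baxter equation.
- $\mathrm Y$ is a Hopf superalgebra with $\Delta:T(u)\mapsto T^{[1]}(u)T^{[2]}(u)$.
- There is a homomorphism $\mathrm{ev}:\mathrm Y\to\mathrm U$ with $T(u)\mapsto1+Fu^{-1}$.

Thus for each $N$ there is a homomorphism
$$\mathrm{ev}_N:\mathrm Y\to\mathrm U^{\otimes N},\qquad T(u)\mapsto(1+F^{[1]}u^{-1})\cdots(1+F^{[N]}u^{-1}). \tag{1.3}$$

Filter $\mathrm Y$ by giving $T_{ij}^{(r)}$ the degree $r$. Let $X_{ij}^{(r)}$ be its image in $\operatorname{gr}\mathrm Y$, and let $X(u)$ be the corresponding matrix. By (1.1) the supercommutator of generators of degrees $r$ and $s$ is a sum of linear and quadratic terms of degree $r+s-1$. Hence $\operatorname{gr}\mathrm Y$ is supercommutative. We give $\mathrm U^{\otimes N}$ its standard filtration, so that (1.3) is a filtered map.

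**Proposition 1.1.** *Over $\mathbb Q$ or $\Bbbk$, the supercommutative algebra $\operatorname{gr}\mathrm Y$ is free on the elements $X_{ij}^{(r)}$ with $i>0$. The map $\operatorname{gr}\mathrm{ev}_N$ is injective in degrees at most $N$.*

*Proof.* Take the free supercommutative algebra on the symbols $X_{ij}^{(r)}$ with $i>0$ and $r\le N$. It suffices to prove that its map to $\operatorname{gr}\mathrm U^{\otimes N}$ is injective. Both algebras are free on $Nn^2$ even and $Nn^2$ odd generators. So it is enough to find a point where the Jacobian matrix is invertible, since the map of completions at that point is then bijective.

Let $D=\sum_i(-1)^{\bar\imath}E_{ii}$. Take the point $F^{[a]}=\lambda_aD$, where the scalars $\lambda_a$ have distinct squares. At this point the differential of the $ij$ entry of (1.3), for $i>0$, involves only the variables $F_{ij}^{[b]}$. The partial derivatives are
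$$u^{-N}\prod_{a<b}(u+\lambda_a)\prod_{a>b}(u\pm\lambda_a),\qquad b=1,\dots,N,$$
where the sign is that of $j$. Omit the factor $u^{-N}$. Of the resulting polynomials only the last is nonzero at $u=\mp\lambda_N$. Dividing the others by $u\pm\lambda_N$ and using induction, we see that they are linearly independent. ∎

**Corollary 1.2.** *The ordered monomials in the $T_{ij}^{(r)}$ with $i>0$, with no odd factor repeated, form a basis of $\mathrm Y_{\mathfrak o}$. If $y\in\mathrm Y_{\mathbb Q}$ and $\mathrm{ev}_N(y)\in\mathrm U_{\mathfrak o}^{\otimes N}$ for all $N$, then $y\in\mathrm Y_{\mathfrak o}$.*

*Proof.* These monomials span $\mathrm Y_{\mathfrak o}$ and are independent over $\mathbb Q$. Take the least $e\ge0$ with $p^ey\in\mathrm Y_{\mathfrak o}$. If $e>0$, then the image of $p^ey$ in $\mathrm Y_\Bbbk$ is nonzero and is killed by every $\mathrm{ev}_N$. This contradicts Proposition 1.1. ∎

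Now fix $m\ge1$. For $a=1,\dots,m$ define $u_a\in t+\mathfrak o[[t^{-1}]]$ by
$$u_a^2=(t-a)(t-a+1).$$
The sign $\equiv$ will denote congruence modulo $t^{-1}$. We have $u_a-u_b\equiv b-a$ and $(u_a+u_b)^{-1}\equiv0$. On $V^{\otimes m}$ put
$$P_a=P_{a,a+1},\qquad \widetilde P_a=1-R_{a,a+1}(u_a,u_{a+1}).$$
Let $\mathcal C$ be the Clifford algebra generated over $\mathfrak o[[t^{-1}]]$ by $J_1,\dots,J_m$.

**Proposition 1.3.** *There is an even element $g\in\mathcal C$, independent of $n$, such that $g\equiv1$ and $\widetilde P_a=gP_ag^{-1}$ for all $a<m$.*

*Proof.* The operator $\tau_a=(J_a-J_{a+1})P_a$ anticommutes with every $J_b$. Since $u_a^2-u_{a+1}^2=2(t-a)$, direct multiplication gives
$$P_a=-\tfrac12(J_a-J_{a+1})\,\tau_a,\qquad \widetilde P_a=-\tfrac12\rho_a\tau_a,\qquad\text{where}\quad \rho_a=\frac{u_aJ_a-u_{a+1}J_{a+1}}{t-a}.$$
Even elements of $\mathcal C$ commute with $\tau_a$. So we need $g$ to conjugate each $J_a-J_{a+1}$ to $\rho_a$.

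Declare $J_1,\dots,J_m$ orthonormal. Then $(\rho_a,\rho_a)=2$ and $(\rho_a,\rho_{a+1})=-1$, while the other products vanish. The vector $\nu=\sum_a tu_a^{-1}J_a$ is orthogonal to every $\rho_a$. Choose $\lambda\equiv0$ with $2\lambda+\lambda^2(\nu,\nu)=t^{-1}$, and put
$$\iota=(t-1)u_1^{-1}J_1+\lambda\nu.$$
Then $(\iota,\iota)=1$ and $(\iota,\rho_a)=\delta_{a1}$. Hence the assignments $J_1\mapsto\iota$ and $J_a-J_{a+1}\mapsto\rho_a$ define an isometry congruent to the identity.

The images $J_a'$ of the $J_a$ under this isometry satisfy the same Clifford relations as the $J_a$. For a subset $I\subset\{1,\dots,m\}$ let $J_I$ and $J_I'$ be the ordered products over $I$. The element
$$g=2^{-m}\sum_I J_I'J_I^{-1}$$
is even and congruent to $1$, and it satisfies $J_a'g=gJ_a$. ∎

Define the fused matrix
$$\mathcal T_m(t)=g^{-1}\,T_1(u_1)\cdots T_m(u_m)\,g.$$
Let $\Gamma^m\subset V^{\otimes m}$ be the space of invariants of the symmetric group $\mathfrak S_m$. It is a direct summand with a basis of signed orbit sums.

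**Corollary 1.4.** *The matrix $\mathcal T_m(t)$ has the following properties.*

1. *It preserves $\Gamma^m$.*
2. *It is mapped by $\Delta$ to $\mathcal T_m^{[1]}(t)\,\mathcal T_m^{[2]}(t)$.*
3. *It commutes with $K_{1,m+1}+\dots+K_{m,m+1}-F_{m+1}$.*
4. *Its coefficient at $t^{-r}$ has degree at most $r$. The image of this coefficient in degree $r$ of $\operatorname{gr}\mathrm Y$ is the coefficient at $t^{-r}$ of $X_1(t)\cdots X_m(t)$.*

*Proof.* By (1.1) and Proposition 1.3, the product $(1-P_a)\mathcal T_m(t)$ is divisible on the right by $1-P_a$. This gives (1). Part (2) follows from the definition of $\Delta$. The operator in (3) commutes with each $T_a(u_a)$ by (1.2), and it also commutes with $J_1,\dots,J_m$. Part (4) holds because $g\equiv1$ and $u_a/t\equiv1$. ∎

## 2. Quantum Berezinian

In this section we work in characteristic zero. Let $T'_{ij}(u)$ be the entries of $T(u)^{-1}$. By [N2, Section 3] there is a series $Z(u)\in1+u^{-2}\mathrm Y[[u^{-2}]]$ with even central coefficients such that
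$$\sum_kT'_{kj}(u)\,T_{ik}(u)=\delta_{ij}Z(u),\qquad \Delta(Z(u))=Z(u)\otimes Z(u). \tag{2.1}$$
In terms of the partial supertrace, the first relation reads $\operatorname{str}_2\big(P\,T_1(u)^{-1}T_2(u)\big)=Z(u)$.

Guided by [N3, Theorem 3.1], we define the *quantum Berezinian* $B(t)=1+\sum_{r\ge1}B^{(r)}t^{-r}$ by
$$B(t+1)=Z(u)\,B(t)\qquad\text{where}\quad u^2=t(t+1). \tag{2.2}$$
The coefficient of (2.2) at $t^{-r-1}$ expresses $rB^{(r)}$ through the earlier coefficients and those of $Z(u)$. So there is a unique solution over $\mathbb Q$, and its coefficients are central. By uniqueness,
$$\Delta(B(t))=B(t)\otimes B(t). \tag{2.3}$$
The recursion requires division by every positive integer. The aim of this section is to show that $p$ nevertheless disappears from the denominators.

**Theorem 2.1.** *The element $B^{(r)}$ belongs to $\mathrm Y_{\mathfrak o}$ and has degree at most $r$. Its image in degree $r$ of $\operatorname{gr}\mathrm Y$ is the coefficient at $t^{-r}$ of $(\operatorname{Ber}X(-t))^{-1}$. For odd $r$ the linear part of this image is $2c_r$, where*
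$$c_r=X_{11}^{(r)}+\dots+X_{nn}^{(r)}.$$

The proof will follow two propositions about $\mathrm U$. For $a=1,\dots,n$ put $I_a=E_{aa}+E_{-a,-a}$. Take a highest weight $\mathrm U$-module. Its top space $M$ is killed by the entries of $I_aFI_b$ for $a<b$, and each entry $F_{aa}$ acts on $M$ by a scalar $h_a$. A central element $y$ acts on $M$ by a polynomial $\chi(y)$ in $h_1,\dots,h_n$. Define polynomials $q_r$ by
$$\prod_{a=1}^n\frac{t+h_a}{t-h_a}=\sum_{r\ge0}q_rt^{-r}. \tag{2.4}$$
By Sergeev's theorem, $\chi$ is an isomorphism from the centre of $\mathrm U_{\mathbb Q}$ onto $\Omega=\mathbb Q[q_1,q_2,\dots]$; see [S] and [CW, Section 2.3].

The next formula is a version of the main result of [GN]. We include a proof in our conventions.

**Proposition 2.2.** *We have*
$$\chi(\mathrm{ev}\,Z(u))=\prod_{a=1}^n\frac{u^2-h_a(h_a+1)}{u^2-h_a(h_a-1)}.$$

*Proof.* Put $G=u(u+F)^{-1}$. Define
$$s_b=\operatorname{str}(I_bG),\qquad o_b=\operatorname{str}_2\big((I_bG)_2J_1J_2\big).$$
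The entries of $o_b$ are multiples of $\operatorname{str}(I_bGJ)$. By (1.2) we have $[F_2,G_1]=[K,G_1]$. Multiply this equality on the left by $P(I_b)_1$ and apply $\operatorname{str}_2$. Since $PK=1+J_1J_2$ and $\operatorname{str}I_b=\operatorname{str}(I_bJ)=0$, we obtain
$$FI_bG=\operatorname{str}_2\big(P\,(I_bG)_1F_2\big)-s_b-o_b. \tag{2.5}$$
The first term on the right is the matrix product $FI_bG$ with the entries of $F$ moved to the right by the sign rule. Summing (2.5) over $b$ and using (2.1) gives
$$u\cdot\mathrm{ev}\,Z(u)=u+\sum_b(s_b+o_b). \tag{2.6}$$

By (1.2) the entries of $G$ have the same weights as those of $F$. So the entries of $I_bGI_a$ kill $M$ for $b<a$, and they preserve $M$ for $b=a$. Take the $a$-th diagonal block of $(u+F)G=u$ and apply (2.5) to the terms with $b>a$. On $M$ this gives
$$(u+I_aFI_a)\,I_aGI_a=\Big(u+\sum_{b>a}(s_b+o_b)\Big)I_a.$$

We have $I_aFI_a=I_aD\otimes F_{aa}+I_aJ\otimes F_{a,-a}$, and $F_{a,-a}^2=-F_{aa}$ in $\mathrm U$. Hence on $M$
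$$(I_aFI_a)^2=h_a(h_a-1)I_a,\qquad \operatorname{str}(I_aF)=2h_a,\qquad \operatorname{str}(I_aFJ)=0.$$
Descending induction on $a$ now shows that $o_a$ acts on $M$ as zero, and that $s_a$ acts as the scalar
$$s_a=\frac{-2h_a}{u^2-h_a(h_a-1)}\Big(u+\sum_{b>a}s_b\Big).$$
Substitution into (2.6) completes the proof. ∎

Let $y_m\in\mathrm U_{\mathfrak o}$ be the coefficient at $t^{-m}$ of the supertrace of $\mathrm{ev}\,\mathcal T_m(t)$ over $\Gamma^m$. Taking this supertrace in Corollary 1.4(3) shows that $y_m$ is central. By Corollary 1.4(4) its degree is at most $m$, and its symbol $\bar y_m$ is the supertrace of $F_1\cdots F_m$ over $\Gamma^m$. The classical expansion of the Berezinian in symmetric powers gives, in $\operatorname{gr}\mathrm U$,
$$1+\sum_{m\ge1}\bar y_mt^{-m}=\big(\operatorname{Ber}(1-Ft^{-1})\big)^{-1}. \tag{2.7}$$
We have $\chi(y_m)\in\mathfrak o[h_1,\dots,h_n]$ by the Poincaré–Birkhoff–Witt theorem over $\mathfrak o$. Restricting (2.7) to diagonal matrices shows that $\chi(y_m)$ equals $q_m$ plus terms of lower degree.

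**Proposition 2.3.** *The element $\chi^{-1}(q_r)$ belongs to $\mathrm U_{\mathfrak o}$. It differs from $y_r$ by an element of degree less than $r$.*

*Proof.* The Schur polynomials $P_\mu$, for strict partitions $\mu$ with at most $n$ parts, form a basis of $\Omega$. They lie in $\mathbb Z[\frac12][q_1,q_2,\dots]$. Their expansion in monomial symmetric polynomials is unitriangular with integer coefficients [M, Section III.8]. Therefore
$$\Omega\cap\mathfrak o[h_1,\dots,h_n]=\mathfrak o[q_1,q_2,\dots].$$
Let $f$ be an element of this ring of degree $d$. By removing its top homogeneous component repeatedly, we write $f$ as a polynomial over $\mathfrak o$ in the $\chi(y_m)$. This polynomial has weighted degree at most $d$, where $\chi(y_m)$ has weight $m$. Apply this to $f=q_r-\chi(y_r)$ and use the injectivity of $\chi$. ∎

*Proof of Theorem 2.1.* For $u^2=t(t+1)$ we have
$$\frac{u^2-h(h+1)}{u^2-h(h-1)}=\frac{t+1+h}{t+1-h}\cdot\frac{t-h}{t+h}.$$
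By Proposition 2.2 and the uniqueness of the solution of (2.2), the series $\chi(\mathrm{ev}\,B(t))$ equals (2.4). Hence $\mathrm{ev}\,B^{(r)}=\chi^{-1}(q_r)$.

By (2.3) we have $\mathrm{ev}_NB(t)=(\mathrm{ev}\,B(t))^{\otimes N}$. Proposition 2.3 shows that $\mathrm{ev}_NB^{(r)}$ lies in $\mathrm U_{\mathfrak o}^{\otimes N}$ and has degree at most $r$. By (2.7) and the multiplicativity of $\operatorname{Ber}$, its symbol is the coefficient at $t^{-r}$ of the image of $(\operatorname{Ber}X(-t))^{-1}$. The first two claims now follow from Proposition 1.1 and Corollary 1.2. For odd $r$ the linear part of that coefficient is $\operatorname{str}X^{(r)}=2c_r$. ∎

## 3. Centre of the queer Yangian

From now on the ground field is $\Bbbk$. By Theorem 2.1 the elements $B^{(r)}$ are defined in $\mathrm Y_\Bbbk$ and are central there. To construct more central elements, take $m=p$. Let $H$ be the sum of all elements of $\mathfrak S_p$, acting on $V^{\otimes p}$.

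**Proposition 3.1.** *The matrix $\mathcal T_p(t)$ preserves the image of $H$.*

*Proof.* Consider the product
$$\Phi=\prod_{b=2}^p\ \prod_{a=1}^{b-1}R_{ab}(-u_a,-u_b),$$
with the indices increasing from left to right. Since $0<b-a<p$, every factor is a power series in $t^{-1}$. We have
$$\Phi\equiv\prod_{b=2}^p\prod_{a=1}^{b-1}\Big(1+\frac{P_{ab}}{b-a}\Big)=H$$
by the classical factorization of the symmetrizer, see [N3, Section 3]. Since $R(-u,-v)=PR(v,u)P$, the relations (1.1) give
$$T_1(u_1)\cdots T_p(u_p)\,\Phi=\Phi\,T_p(u_p)\cdots T_1(u_1). \tag{3.1}$$

By the Yang–Baxter equation, the factors of $\Phi$ can be ordered according to any reduced decomposition of the longest permutation. So for each $a$ we can put the factor $R_{a,a+1}(-u_a,-u_{a+1})=1+\widetilde P_a$ first. Proposition 1.3 now gives
$$P_a\,g^{-1}\Phi=g^{-1}\Phi.$$

This equality holds in the abstract crossed product of $\mathfrak S_p$ with the Clifford algebra. Indeed, our formulas do not depend on $n$, and the crossed product acts faithfully when $n\ge p$. Therefore $g^{-1}\Phi=Hc$ for some element $c$ of the Clifford algebra over $\Bbbk[[t^{-1}]]$. We have $c\equiv1$, so $c$ is invertible. Now (3.1) becomes
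$$\mathcal T_p(t)\,H=H\,c\,T_p(u_p)\cdots T_1(u_1)\,c^{-1}.\qquad∎$$

Consider the Tate cohomology space $W=\Gamma^p/\operatorname{im}H$. The stabilizer in $\mathfrak S_p$ of a nonconstant sequence of indices has order prime to $p$. So the corresponding orbit sum lies in $\operatorname{im}H$. For $i<0$ the tensor $e_i^{\otimes p}$ is not invariant. For $i>0$ it is invariant and is killed by $H$. Thus the classes of $e_1^{\otimes p},\dots,e_n^{\otimes p}$ form a basis of $W$.

By Corollary 1.4(1) and Proposition 3.1, the matrix $\mathcal T_p(t)$ induces an $n\times n$ matrix $A(t)$ on $W$. Its entry $A_{ij}(t)$ is the coefficient of $e_i^{\otimes p}$ in $\mathcal T_p(t)\,e_j^{\otimes p}$. Denote by $A_{ij}^{(r)}$ the coefficient of this entry at $t^{-pr}$.

**Proposition 3.2.** *All coefficients of the series $A_{ij}(t)$ are central in $\mathrm Y$, and*
$$\Delta(A_{ij}(t))=\sum_{k=1}^nA_{ik}(t)\otimes A_{kj}(t). \tag{3.2}$$
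*The element $A_{ij}^{(r)}$ has degree $pr$, and its image in $\operatorname{gr}\mathrm Y$ is $(X_{ij}^{(r)})^p$.*

*Proof.* The space $W$ is even, so the entries of $A(t)$ are even. Formula (3.2) follows from Corollary 1.4(2). The last claim follows from Corollary 1.4(4), because
$$X_{ij}(t)^p=\delta_{ij}+\sum_{r\ge1}(X_{ij}^{(r)})^p\,t^{-pr}.$$

For any $x\in\operatorname{End}V$ the operator $x_1+\dots+x_p$ commutes with $\mathfrak S_p$. For $i>0$ it sends $e_i^{\otimes p}$ to
$$H\big(xe_i\otimes e_i^{\otimes(p-1)}\big)/(p-1)!\,.$$
Hence it acts on $W$ as zero. Corollary 1.4(3) now shows that the entries of $F$ commute with $A_{ij}(t)$. So $\mathrm{ev}\,A_{ij}(t)$ is central in $\mathrm U$.

By (3.2), the series $\mathrm{ev}_NA_{ij}(t)$ is then central in $\mathrm U^{\otimes N}$. Therefore $[A_{ij}(t),y]$ is killed by every $\mathrm{ev}_N$, for any $y\in\mathrm Y$. It vanishes by Proposition 1.1. ∎

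Call a generator $T_{ij}^{(r)}$ with $i>0$ *ordinary* unless $i=j=n$ and $r$ is odd. The following theorem is our first main result.

**Theorem 3.3.** *Let $n\ge1$ and $p>2$. The centre of $\mathrm Y(\mathfrak q_n)$ is the polynomial algebra freely generated by*

- *the elements $B^{(r)}$ with $r$ odd;*
- *the elements $A_{ij}^{(r)}$ with $1\le i,j\le n$ and $r\ge1$, omitting $A_{nn}^{(r)}$ for odd $r$.*

*The centre is a Hopf subalgebra, and $\mathrm Y(\mathfrak q_n)$ is a free module over it. A basis consists of the ordered monomials in the ordinary generators, with exponents less than $p$ for the even generators and less than $2$ for the odd ones.*

For the proof we need a general proposition. It adapts the highest degree argument of [N3, Section 2] to characteristic $p$.

**Proposition 3.4.** *Let $\mathfrak a=\bigoplus_{r\ge0}\mathfrak a_r$ be a graded Lie superalgebra over $\Bbbk$ with centre $\mathfrak c$. Suppose that for every $d$ the centralizer of $\bigoplus_{r>d}\mathfrak a_r$ in $\mathfrak a$ equals $\mathfrak c$. Then for each $k\ge1$ the algebra of $\mathfrak a$-invariants in the supersymmetric algebra $\mathrm S(\mathfrak a^{\oplus k})$ is generated by $\mathfrak c^{\oplus k}$ and the $p$-th powers of the even elements of $\mathfrak a^{\oplus k}$.*

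*Proof.* The listed elements are invariant. Choose a homogeneous basis $\{f_q\}$ of $\mathfrak a^{\oplus k}$ containing a basis of $\mathfrak c^{\oplus k}$. Let $y$ be an invariant, and suppose it involves only basis elements of degree at most $d$. For any homogeneous $x\in\mathfrak a$ of degree greater than $d$ we have
$$\sum_q[x,f_q]\,\frac{\partial y}{\partial f_q}=0.$$
Each bracket here is a linear combination of variables which do not occur in $y$. So the same equality holds with a tensor product in place of the product. By the hypothesis,
$$\sum_qf_q\otimes\frac{\partial y}{\partial f_q}\in\mathfrak c^{\oplus k}\otimes\mathrm S(\mathfrak a^{\oplus k}).$$
Hence $\partial y/\partial f_q=0$ for every noncentral $f_q$. Such a variable is absent from $y$ if it is odd. If it is even, it occurs only through its $p$-th power. ∎

*Proof of Theorem 3.3.* Let $\mathfrak a$ be the span of the $X_{ij}^{(r)}$, so that $\operatorname{gr}\mathrm Y=\mathrm S(\mathfrak a)$. The linear terms of the supercommutators in $\mathrm Y$ define a bracket on $\mathfrak a$. By [N2, Section 2] this makes $\mathfrak a$ a twisted current subalgebra of $(\operatorname{End}V)[z]$, through
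$$X_{ij}^{(r)}\mapsto-(-1)^{\bar\jmath}\big(E_{ji}+(-1)^{r-1}E_{-j,-i}\big)z^{r-1}.$$
The matrices occurring at two consecutive powers of $z$ span $\operatorname{End}V$. So an element that centralizes all high degrees is a scalar polynomial in $z^2$. Thus Proposition 3.4 applies, and $\mathfrak c$ is spanned by the $c_r$ with $r$ odd.

For a nonzero $y\in\mathrm Y$, take its top degree image in $\operatorname{gr}\mathrm Y$. Then retain only the monomials with the least number of factors. Call the result the *leading term* of $y$. The supercommutator with $T_{ij}^{(r)}$ induces a derivation of $\operatorname{gr}\mathrm Y$ of degree $r-1$. It equals $\operatorname{ad}X_{ij}^{(r)}$ plus a derivation that increases the number of factors. Therefore the leading term of a central element is $\mathfrak a$-invariant.

By Theorem 2.1 and Proposition 3.2, the listed generators have leading terms $2c_r$ and $(X_{ij}^{(r)})^p$. By Proposition 3.4 these freely generate $\mathrm S(\mathfrak a)^{\mathfrak a}$. In particular, the listed generators are algebraically independent.

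From any central element we can subtract a polynomial in these generators with the same leading term. This either lowers the degree, or keeps the degree and increases the least number of factors. The number of factors is bounded by the degree, so the process ends. Hence the listed elements generate the centre.

The leading terms of the stated monomials form a basis of $\mathrm S(\mathfrak a)$ over $\mathrm S(\mathfrak a)^{\mathfrak a}$. The same induction then proves freeness. Finally, (2.3) and (3.2) show that the centre is a subcoalgebra. The antipode preserves it, since it inverts $B(t)$ and $A(t)$. ∎

## 4. Yangians of simple Lie algebras

Let $(a_{ij})$ be an indecomposable Cartan matrix of finite type, with simple roots $\alpha_i$. Choose coprime $d_i\in\{1,2,3\}$ such that $b_{ij}=d_ia_{ij}=(\alpha_i,\alpha_j)$ is symmetric. In this section we assume that
$$p>3,\qquad p>5\ \text{ in type }G_2,\qquad p\nmid l+1\ \text{ in type }A_l. \tag{4.1}$$
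Let $\mathfrak g$ be the corresponding Chevalley algebra. Over $\Bbbk$ it is generated by its Chevalley generators, and its centre is zero.

Following [D], the Yangian $\mathrm Y=\mathrm Y(\mathfrak g)$ has generators $x^\pm_{ir}$ and $h_{ir}$ with $r\ge0$. The relations are
$$[h_{ir},h_{js}]=0,\qquad[h_{i0},x^\pm_{js}]=\pm b_{ij}x^\pm_{js},\qquad[x^+_{ir},x^-_{js}]=\delta_{ij}h_{i,r+s}, \tag{4.2}$$
$$[h_{i,r+1},x^\pm_{js}]-[h_{ir},x^\pm_{j,s+1}]=\pm\tfrac12b_{ij}(h_{ir}x^\pm_{js}+x^\pm_{js}h_{ir}), \tag{4.3}$$
$$[x^\pm_{i,r+1},x^\pm_{js}]-[x^\pm_{ir},x^\pm_{j,s+1}]=\pm\tfrac12b_{ij}(x^\pm_{ir}x^\pm_{js}+x^\pm_{js}x^\pm_{ir}), \tag{4.4}$$
together with the Serre relations, for $i\ne j$ and $k=1-a_{ij}$,
$$\sum_{\sigma\in\mathfrak S_k}[x^\pm_{i,r_{\sigma(1)}},\dots[x^\pm_{i,r_{\sigma(k)}},x^\pm_{js}]\dots]=0.$$

Now filter $\mathrm Y$ by giving $x^\pm_{ir}$ and $h_{ir}$ the degree $r$. In characteristic zero it is known that $\operatorname{gr}\mathrm Y=\mathrm U(\mathfrak g[z])$; see [GRW].

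**Proposition 4.1.** *The algebra $\mathrm Y_{\mathfrak o}$ is a free $\mathfrak o$-module. We have $\operatorname{gr}\mathrm Y=\mathrm U(\mathfrak g[z])$ over both $\mathfrak o$ and $\Bbbk$.*

*Proof.* Let $L$ be the Lie algebra defined by the same relations, with the right hand sides of (4.3) and (4.4) replaced by zero. Then $\mathrm U(L)$ maps onto $\operatorname{gr}\mathrm Y$, and $L$ maps onto $\mathfrak g[z]$. We first show that the second map is bijective over $\Bbbk$.

The algebra $L$ is graded by degree and by the root lattice. It is the sum of the span of the $h_{ir}$ and the two subalgebras generated by the $x^+_{ir}$ and by the $x^-_{ir}$. So $L_\beta=0$ whenever $\beta$ has coefficients of both signs. The bracket $[x^\pm_{ir},x^\pm_{is}]$ depends only on $r+s$ and is skew in $r,s$. Hence it vanishes.

Fix $i$ and put $\partial=\operatorname{ad}x^+_{i0}$. For each generator $y$ we have $\partial^{\,\ell(y)+1}y=0$, where for $j\ne i$ and any $k$
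$$\ell(x^+_{ir})=\ell(x^-_{jr})=0,\qquad \ell(h_{kr})=1,\qquad \ell(x^-_{ir})=2,\qquad \ell(x^+_{jr})=-a_{ij}.$$
Substitute $\sum_{a\le\ell(y)}w^a\partial^ay/a!$ for each generator $y$ in a defining relation of weight $\beta$. The result is a polynomial in $w$ whose coefficient at $w^a$ lies in $L_{\beta+a\alpha_i}$. It is divisible by $w^p$, because the truncated exponential is an automorphism of $L[w]/(w^p)$.

Let $\mu$ be the largest edge multiplicity in the Dynkin diagram. The degree of our polynomial is bounded as follows.

- For relations other than the Serre relations it is at most $\max(4,2\mu)$.
- For a positive Serre relation with indices $j,k$ it is at most $(1-a_{jk})\ell(x_{j0}^+)+\ell(x^+_{k0})$. This does not exceed $2\mu$, since the diagram is a tree with at most one multiple edge.
- For a negative Serre relation it is at most $\mu+1$, since $\beta+a\alpha_i$ has coefficients of both signs for larger $a$.

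By (4.1) all these bounds are less than $p$, so the polynomial is zero. We obtain endomorphisms $\exp(w\operatorname{ad}x^+_{i0})$ of $L$, and similarly $\exp(w\operatorname{ad}x^-_{i0})$.

The generators of $L$ lie in a sum of simple modules, of highest weights at most $3$, over the $i$-th copy of $\mathfrak{sl}_2$. On this sum our endomorphisms act as the unipotent elements of $\mathrm{SL}_2$. So they are invertible. The usual product of three of them maps $L_\beta$ onto $L_{s_i\beta}$ and preserves the degree.

If $\beta\ne0$ and $L_\beta\ne0$, then no Weyl conjugate of $\beta$ has coefficients of both signs. Hence $\beta$ is conjugate to a positive multiple of a simple root. But $L_{k\alpha_i}=0$ for $k>1$, and $L_{\alpha_i}$ is spanned by the $x^+_{ir}$. Comparing dimensions gives $L_\Bbbk=\mathfrak g_\Bbbk[z]$.

The homogeneous components of $L_{\mathfrak o}$ are finitely generated. By Nakayama's lemma, $L_{\mathfrak o}$ is spanned by homogeneous lifts of a basis of $\mathfrak g_{\mathfrak o}[z]$. Ordered monomials in the corresponding elements of $\mathrm Y_{\mathfrak o}$ therefore span each filtered piece. They are independent by the result in characteristic zero. Both claims follow, since $\mathrm Y_\Bbbk=\mathrm Y_{\mathfrak o}\otimes\Bbbk$. ∎

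Put $t_i=h_{i1}-\frac12h_{i0}^2$. Then $[t_i,x^\pm_{jr}]=\pm b_{ij}x^\pm_{j,r+1}$, so the elements $x^\pm_{i0}$ and $t_i$ generate $\mathrm Y_{\mathfrak o}$. In the Hopf algebra $\mathrm Y_{\mathbb Q}$ the $x^\pm_{i0}$ are primitive, and
$$\Delta(t_i)=t_i\otimes1+1\otimes t_i-\sum_{\beta>0}(\alpha_i,\beta)\,x^-_\beta\otimes x^+_\beta.$$
Here $x^\pm_\beta\in\mathfrak g$ are root vectors with $(x^+_\beta,x^-_\beta)=1$; see [GTW]. Since $6$ is invertible in $\mathfrak o$, this formula makes $\mathrm Y_{\mathfrak o}$ and $\mathrm Y_\Bbbk$ Hopf algebras with bijective antipodes. It also shows that $\operatorname{gr}\Delta$ is the standard comultiplication of $\mathrm U(\mathfrak g[z])$.

Our second main result is the following.

**Theorem 4.2.** *Assume (4.1), and let $\mathcal Z$ be the centre of $\mathrm Y(\mathfrak g)$ over $\Bbbk$. Then $\operatorname{gr}\mathcal Z$ is the $p$-centre of $\mathrm U(\mathfrak g[z])$. In particular, $\mathcal Z$ is a polynomial algebra with $\dim\mathfrak g$ free generators in each degree $pr$, where $r\ge0$. Moreover, $\mathcal Z$ is a Hopf subalgebra, and $\mathrm Y(\mathfrak g)$ is a free $\mathcal Z$-module.*

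In this section the *leading term* of an element of $\mathrm Y$ is defined in two steps. First take its top degree image in $\mathrm U(\mathfrak g[z])$. Then take the usual symbol of that image in $\mathrm S(\mathfrak g[z])$. By Proposition 3.4, the leading term of a central element is a polynomial in $p$-th powers. Put
$$h_i(u)=1+\sum_{r\ge0}h_{ir}u^{-r-1},\qquad N_i(u)=\prod_{c\in\mathbb F_p}h_i(u+c).$$

**Proposition 4.3.** *The coefficients of $N_i(u)$ are central. The coefficient at $u^{-p(r+1)}$ has leading term $(h_{i0}z^r)^p$.*

*Proof.* Fix $j$ and a sign. Put $b=\pm b_{ij}/2\in\mathbb F_p$. Let $\sigma$ be the operator $x^\pm_{js}\mapsto x^\pm_{j,s+1}$ on the span of the $x^\pm_{js}$. For $x$ in this span, the relations (4.2) and (4.3) give
$$h_i(u)\,x\,h_i(u)^{-1}=\frac{u-\sigma+b}{u-\sigma-b}\,x.$$
Replace $u$ by $u+c$ and multiply these fractions over all $c\in\mathbb F_p$. Both the numerator and the denominator become $(u-\sigma)^p-(u-\sigma)$. So $N_i(u)$ commutes with every $x^\pm_{js}$, and therefore it is central.

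The coefficient at $u^{-p(r+1)}$ is a polynomial in the commuting elements $h_{is}$. It contains $h_{ir}^p$ with coefficient $1$. In each of its monomials, the degree plus the number of factors is at most $p(r+1)$. By centrality, its leading term has degree $pe$ and has $pk$ factors, for some integers $e\ge r$ and $k\ge1$. Since $e+k\le r+1$, we get $e=r$ and $k=1$. The only $p$-th power monomial of this kind in our variables is $(h_{i0}z^r)^p$. ∎

*Proof of Theorem 4.2.* By (4.4) we have $[x^\pm_{i1},x^\pm_{i0}]=\pm d_i(x^\pm_{i0})^2$. So the fourth power of $\operatorname{ad}x^\pm_{i0}$ kills all the generators $x^+_{j0}$, $x^-_{j0}$ and $t_j$. Hence the automorphisms $\exp(\operatorname{ad}x^\pm_{i0})$ of $\mathrm Y_{\mathbb Q}$ and their inverses preserve $\mathrm Y_{\mathfrak o}$. They reduce to filtered automorphisms of $\mathrm Y_\Bbbk$, which induce the usual automorphisms of $\mathfrak g[z]$.

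Fix $r$. Let $\mathfrak m$ consist of zero and all $x\in\mathfrak g$ such that $(xz^r)^p$ is the leading term of a central element. This is a subspace, because the $p$-th power map on $\mathrm S(\mathfrak g[z])$ is additive. It is stable under the above automorphisms, and it contains each $h_{i0}$ by Proposition 4.3. So it contains
$$\exp(\operatorname{ad}x^+_{i0})\,h_{i0}-h_{i0}=-2d_i\,x^+_{i0}.$$
Applying representatives of the Weyl group gives all the root vectors. Thus $\mathfrak m=\mathfrak g$.

For each $r$ and each $x$ in a basis of $\mathfrak g$, choose a central element with leading term $(xz^r)^p$. These leading terms freely generate the invariants in $\mathrm S(\mathfrak g[z])$. We now use induction on the degree, and then on the number of factors. It shows that the chosen elements freely generate $\mathcal Z$. The same induction shows that the centre of $\mathrm U(\mathfrak g[z])$ equals both $\operatorname{gr}\mathcal Z$ and the $p$-centre. It also shows that the ordered monomials with all exponents less than $p$ form a basis of $\mathrm Y$ over $\mathcal Z$.

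Finally, take any element of $\mathrm Y\otimes\mathrm Y$ that commutes with $\Delta(\mathrm Y)$. Its leading term in $\mathrm S(\mathfrak g[z]\oplus\mathfrak g[z])$ is invariant under the diagonal action. By Proposition 3.4 with $k=2$, this is also the leading term of an element of $\mathcal Z\otimes\mathcal Z$. By induction, the centralizer of $\Delta(\mathrm Y)$ equals $\mathcal Z\otimes\mathcal Z$. In particular $\Delta(\mathcal Z)\subset\mathcal Z\otimes\mathcal Z$. The antipode is an antiautomorphism, so it preserves $\mathcal Z$. ∎

## References

[BT] J. Brundan, L. Topley, The $p$-centre of Yangians and shifted Yangians, *Mosc. Math. J.* **18** (2018).

[CH1] H. Chang, H. Hu, The center of the modular super Yangian $Y_{m|n}$, *J. London Math. Soc.* **107** (2023).

[CH2] H. Chang, H. Hu, Modular orthogonal Yangians, preprint.

[CHH] H. Chang, H. Hu, Y. Hu, Integral forms for Yangians of classical type, arXiv:2610.05988.

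[CW] S.-J. Cheng, W. Wang, *Dualities and representations of Lie superalgebras*, Amer. Math. Soc., 2012.

[D] V. Drinfeld, A new realization of Yangians and quantized affine algebras, *Soviet Math. Dokl.* **36** (1988).

[GN] T. Grigoryev, M. Nazarov, An analogue of the Perelomov–Popov formula for the Lie superalgebra $\mathfrak q(N)$, *J. Math. Sci.* **224** (2017).

[GRW] N. Guay, V. Regelskis, C. Wendlandt, Equivalences between three presentations of orthogonal and symplectic Yangians, *Lett. Math. Phys.* **109** (2019).

[GTW] S. Gautam, V. Toledano Laredo, C. Wendlandt, The meromorphic $R$-matrix of the Yangian, *Progr. Math.* **340** (2021).

[L] G. Lonergan, Steenrod operators, the Coulomb branch and the Frobenius twist, *Compos. Math.* **157** (2021).

[M] I. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[N1] M. Nazarov, Capelli identities for Lie superalgebras, *Ann. Sci. École Norm. Sup.* **30** (1997).

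[N2] M. Nazarov, Yangian of the queer Lie superalgebra, *Comm. Math. Phys.* **208** (1999).

[N3] M. Nazarov, Yangian of the general linear Lie superalgebra, *SIGMA* **16** (2020).

[N4] M. Nazarov, Quantum Berezinian for a strange Lie superalgebra, *J. Math. Phys.* **63** (2022).

[PS] E. Poletaeva, V. Serganova, On Kostant's theorem for the Lie superalgebra $Q(n)$, *Adv. Math.* **300** (2016).

[S] A. Sergeev, The centre of enveloping algebra for Lie superalgebra $Q(n,\mathbb C)$, *Lett. Math. Phys.* **7** (1983).

[T] V. Tarasov, Cyclic monodromy matrices for $sl(n)$ trigonometric $R$-matrices, *Comm. Math. Phys.* **158** (1993).

[Y] The $p$-center of the modular queer Yangian $\mathrm Y(\mathfrak q_1)$, arXiv:2612.10958.
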